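\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{claim}{Claim}[section]

\begin{document}
\title{A proof of the conjecture that strengthens Kundu's $k$-factor Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\pi=(d_1,\ldots,d_n)$ be a graphic sequence of even length such that $\mathcal{D}_k(\pi)=(d_1-k,\ldots,d_n-k)$ is also graphic. By a theorem of Kundu, some realization of $\pi$ has a $k$-factor. Brualdi in 1978, and independently Busch, Ferrara, Hartke, Jacobson, Kaul, and West in 2012, conjectured that this factor can be chosen to be a union of $k$ edge-disjoint $1$-factors. This was known for $k\leq 5$, and for larger $k$ Shook found a $k$-factor containing $\lceil\frac{k+5}{3}\rceil$ edge-disjoint $1$-factors. We prove the conjecture for all $k$ and all even $n$. The main tool is a version of Vizing's fan argument in which the graph being colored may be changed by edge-exchanges.
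\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. An integer sequence $\pi=(d_1,\ldots,d_n)$ is \emph{graphic} if there is a graph on $\{1,\ldots,n\}$ in which each vertex $i$ has degree $d_i$, and such a graph is a \emph{realization} of $\pi$. A \emph{$k$-factor} is a $k$-regular spanning subgraph. We write $\mathcal{D}_k(\pi)=(d_1-k,\ldots,d_n-k)$. Deleting a $k$-factor from a realization of $\pi$ leaves a realization of $\mathcal{D}_k(\pi)$. Kundu proved that this necessary condition is sufficient, and Chen \cite{Chen} later found a short proof.

\begin{theorem}[Kundu \cite{Kundu}]\label{thm:kundu}
If $k\geq 0$ and both $\pi$ and $\mathcal{D}_k(\pi)$ are graphic, then $\pi$ has a realization with a $k$-factor.
\end{theorem}

A regular graph of even order need not have even one $1$-factor. It was nevertheless expected that the freedom to choose the realization is enough to split Kundu's factor completely.

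\begin{conjecture}[Brualdi \cite{Brualdi}; Busch et al.\ \cite{Busch}]\label{conj:main}
If $n$ is even, then the $k$-factor in Theorem~\ref{thm:kundu} can be chosen to be a union of $k$ edge-disjoint $1$-factors.
\end{conjecture}

Busch et al.\ \cite{Busch} proved this for $k\leq 3$ and Seacrest \cite{Seacrest} for $k\leq 5$. The best general result that we know of is due to Shook \cite{Shook}, who showed that the $k$-factor can be chosen to contain $\min\{\lceil\frac{k+5}{3}\rceil,k\}$ edge-disjoint $1$-factors. We prove the conjecture in full.

\begin{theorem}\label{thm:main}
Let $\pi=(d_1,\ldots,d_n)$ be a graphic sequence with $n$ even, and let $k$ be a positive integer. Then $\pi$ has a realization with $k$ edge-disjoint $1$-factors if and only if $\mathcal{D}_k(\pi)$ is graphic.
\end{theorem}

The proof quotes two results: Theorem~\ref{thm:kundu}, and K\H{o}nig's theorem \cite{Konig} that a bipartite graph with maximum degree at most $k$ has a proper edge coloring with $k$ colors.

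Section~\ref{sec:discussion} reviews earlier work, outlines the proof, and derives some consequences. Section~\ref{sec:notation} fixes notation and describes an extremal counterexample. Section~\ref{sec:fans} develops the fan argument, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Discussion}\label{sec:discussion}

\subsection{Past Work and Strategies}

The general bounds in \cite{Busch,Seacrest,Shook} come from removing $1$-factors from the $k$-factor one at a time. When the remainder has no $1$-factor, one looks for an edge-exchange that enlarges a maximum matching of it. Seacrest's multi-switch, which Shook developed further, does this without destroying the $1$-factors already found. The method gives more if the rest of the $k$-factor may be discarded. For $k\geq 4$ Seacrest obtained $\lfloor k/2\rfloor+2$ edge-disjoint $1$-factors in this way, and Shook obtained $\frac{2k+1}{3}$.

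Conjecture~\ref{conj:main} has also been proved under additional hypotheses on a non-increasing sequence $\pi$. Busch et al.\ \cite{Busch} treated the cases $d_1\leq \frac n2+1$ and $d_n\geq\frac n2+k-2$. Shook \cite{Shook} gave further conditions, among them $d_{d_1-d_n+k}\geq d_1-d_n+k-1$, and used edge-connectivity to study large $k$ in \cite{ShookConn}. For $k\geq 2\lceil n/4\rceil-1$ and $n$ sufficiently large, the conjecture follows from the $1$-factorization theorem of Csaba et al.\ \cite{Csaba}. More recently, the work of Briggs, McDonald, and Shan \cite{BMS} and of Liu and Zeng \cite{LiuZeng} gave a sufficient condition of Erd\H{o}s--Gallai type when $k+1$ divides $n$. Both of these papers list the general conjecture as open.

\subsection{Our Contributions}

We color the whole $k$-factor at once. If a $k$-regular graph of even order becomes $k$-edge-colorable when one vertex $v$ is deleted, then it is itself $k$-edge-colorable. After the deletion, the neighbors of $v$ have a color to spare. Vizing's adjacency lemma \cite{Vizing} then shows that certain other edges can be deleted without affecting colorability, and these deletions create more spare colors. Chetwynd and Hilton \cite{CH} used vertex deletion and Vizing's lemma in their work on very dense regular graphs.

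Our new tool, Lemma~\ref{lem:fan}, lets a Vizing fan pass through an edge-exchange with $v$. As a result, an edge at $u$ can be deleted whenever its other end has at least $|d_u-d_v|$ spare colors. We apply this to a counterexample whose degrees are as unequal as possible. In such a counterexample many adjacencies are forced. They let us choose $v$ so that the deletions continue until the remaining graph is bipartite, and K\H{o}nig's theorem finishes the proof.

We record three consequences of Theorem~\ref{thm:main}. The first determines when a graphic sequence can be packed with any number of regular sequences.

\begin{corollary}
Let $\pi$ be a graphic sequence of length $n$, and let $k_1,\ldots,k_t$ be positive integers with sum $k$. Then $\pi$ has a realization with edge-disjoint factors of degrees $k_1,\ldots,k_t$ if and only if $\mathcal{D}_k(\pi)$ is graphic and every $nk_i$ is even.
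\end{corollary}
\begin{proof}
Necessity is clear. If $n$ is even, group the $1$-factors given by Theorem~\ref{thm:main}. If $n$ is odd, then every $k_i$ is even. Petersen \cite{Petersen} showed that a regular graph of even degree decomposes into $2$-factors, so we may decompose the factor given by Theorem~\ref{thm:kundu} and group its $2$-factors.
\end{proof}

The second consequence was conjectured by Shook \cite[Conjecture 2]{Shook}.

\begin{corollary}
Let $\pi=(d_1,\ldots,d_n)$ be a non-increasing graphic sequence with $n$ even, and let $1\leq k\leq d_n$. If $d_{d_1-d_n+1}\geq d_1-d_n+k-1$, then $\pi$ has a realization with $k$ edge-disjoint $1$-factors.
\end{corollary}
\begin{proof}
Shook \cite{Shook} proved that these hypotheses give a realization with a $k$-factor. Hence $\mathcal{D}_k(\pi)$ is graphic and Theorem~\ref{thm:main} applies.
\end{proof}

The third is immediate, and it applies in particular to threshold graphs.

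\begin{corollary}
Let $G$ be a graph of even order that is determined up to isomorphism by its degree sequence. If $G$ has a $k$-factor, then $G$ has $k$ edge-disjoint $1$-factors.
\end{corollary}

Kundu's theorem also holds for factors whose prescribed degrees lie in $\{k-1,k\}$, but such a factor cannot always be chosen to be a union of $k$ matchings. The sequence $(5,3,3,3,1,1)$ has a unique realization, and its only spanning subgraph with degrees $(2,2,2,2,1,1)$ contains a triangle.

\section{Notation and an Extremal Counterexample}\label{sec:notation}

Fix an even $n$ and an integer $k\geq 1$, and let $V=\{1,\ldots,n\}$. Intervals such as $[a,b]$, $(a,b]$, and $(a,b)$ are intervals of integers, and $e_i$ is the $i$th unit vector. A \emph{pair} is an edge of the complete graph on $V$.

A \emph{coloring} for $f\in\mathbb{Z}^n$ makes every pair red, green, or blue so that each vertex $i$ has red degree $f_i$ and green degree $k$. A vertex $x$ is \emph{red to} a set $S$ if $xy$ is red for all $y\in S\setminus\{x\}$, and similarly for the other colors. To keep the two kinds of coloring apart, we call a proper edge coloring with $1,\ldots,k$ a \emph{labeling}.

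We say that $f$ is \emph{feasible} if it has a coloring, and \emph{solvable} if it has a coloring whose green graph has a labeling. By Theorem~\ref{thm:kundu}, $f$ is feasible exactly when $f$ and $(f_1+k,\ldots,f_n+k)$ are both graphic. Thus, to prove Theorem~\ref{thm:main}, it suffices to show that every feasible vector is solvable.

The first lemma is a form of the multi-switch of \cite{Seacrest,Shook}.

\begin{lemma}\label{lem:transfer}
Suppose $g_a>g_b$. If $g$ is solvable, then so is $g-e_a+e_b$. If $g$ is graphic, then so is $g-e_a+e_b$.
\end{lemma}
\begin{proof}
Take a coloring for $g$ with a labeled green graph. The \emph{type} of a pair is its label if it is green and its color otherwise. Form a directed multigraph on the types that has, for each $y\notin\{a,b\}$, an arc from the type of $ay$ to the type of $by$. Out-degree minus in-degree is positive at red and zero at every label. Hence there is a directed path from red to blue. Interchange the types of $ay$ and $by$ for the arcs of this path. Then $a$ trades a red pair for a blue one, $b$ does the reverse, and no other degree in any type changes. The second statement is the same argument with no green pairs.
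\end{proof}

For the rest of the paper, we suppose that some feasible vector is not solvable. Among all such vectors we choose $f$ to maximize
\[\Lambda(f)=\sum_{i=1}^n(n+1-2i)f_i,\]
and we put $d_i=f_i+k$. Colorings are colorings for $f$ unless we say otherwise. Feasibility and solvability are invariant under permutations, so $f$ is non-increasing. Moreover,
\begin{equation}\label{eq:max}
f+e_a-e_b\text{ is not feasible when }a\neq b\text{ and }f_a\geq f_b.
\end{equation}
Indeed, we may assume $a<b$. If this vector were feasible, then it would be solvable by the choice of $f$, and Lemma~\ref{lem:transfer} would make $f$ solvable.

Reversing the order of $V$ and interchanging red with blue turns $f$ into another counterexample with the same value of $\Lambda$. Our appeals to symmetry refer to this operation.

For distinct vertices $u,a$ and colors $X,Y\in\{R,G,B\}$, let $N_{XY}(u,a)$ be the set of $y\notin\{u,a\}$ such that $uy$ has color $X$ and $ay$ has color $Y$. Since $u$ and $a$ have the same green degree, we may define
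\[\theta(u,a)=|N_{GR}(u,a)|-|N_{RG}(u,a)|=|N_{BG}(u,a)|-|N_{GB}(u,a)|.\]

\begin{lemma}\label{lem:theta}
In every coloring, $\theta(u,a)$ lies between $0$ and $f_a-f_u$, inclusive.
\end{lemma}
\begin{proof}
Since $\theta(a,u)=-\theta(u,a)$, we may assume $f_a\geq f_u$. We omit $(u,a)$ from the notation. If $y\in N_{RB}$, then interchanging the colors of $uy$ and $ay$ contradicts (\ref{eq:max}). So does making this interchange at one vertex of $N_{RG}$ and one vertex of $N_{GB}$. Hence $N_{RG}$ or $N_{GB}$ is empty, which gives $\theta\geq 0$. Since $N_{RB}=\emptyset$, we also have $f_a-f_u=\theta+|N_{BR}|\geq\theta$.
\end{proof}

\subsection{Cuts}

Let $0\leq s,t\leq n$. We call $(s,t)$ a \emph{cut} of a graph $H$ on $V$ if every pair $ij$ with $i\leq s$ and $j\leq t$ is an edge, and no pair $ij$ with $i>s$ and $j>t$ is an edge. The definition is symmetric in $s$ and $t$. If $H$ has degrees $g_1,\ldots,g_n$, then the number of ordered pairs $(i,j)$ that violate the definition is
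\[st-\min\{s,t\}-\sum_{i\leq s}g_i+\sum_{j>t}g_j.\]
Hence the cuts of $H$ depend only on its degrees. They correspond to equality in the Erd\H{o}s--Gallai inequalities, and they underlie Tyshkevich's decomposition of degree sequences \cite{Tyshkevich}.

A \emph{red cut} is a cut of the red graph. A \emph{blue cut} is a cut of the graph of non-blue pairs, whose degree sequence is $d$. Thus $(p,q)$ is a blue cut if no pair between $[1,p]$ and $[1,q]$ is blue and every pair between $(p,n]$ and $(q,n]$ is blue. Red and blue cuts are the same in all colorings, and symmetry interchanges them. A \emph{position} is an integer in $[0,n]$. It is \emph{red} if it occurs in a red cut and \emph{blue} if it occurs in a blue cut. It may be both, as $0$ and $n$ are.

\begin{lemma}\label{lem:cuts}
Every position is red or blue. Moreover, the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $t$ is red, then the vertices with a red neighbor in $(t,n]$ form an interval $[1,\lambda(t)]$, the same in every coloring, and $(\lambda(t),t)$ is a red cut. If $t$ is blue, then the vertices with a blue neighbor in $[1,t]$ form an interval $(\mu(t),n]$, the same in every coloring, and $(t,\mu(t))$ is a blue cut.
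\item If $t-1$ and $t$ are red and $\lambda(t-1)<t$, then the red neighborhood of the vertex $t$ is $[1,\lambda(t-1)]$.
\item If $c<n$ is red, $\lambda(c)\leq c$, and $c+1$ is not red, then $\lambda(c)\geq 1$ and $\lambda(c)-1$ is blue. If $c>0$ is blue, $\mu(c)\geq c$, and $c-1$ is not blue, then $\mu(c)<n$ and $\mu(c)+1$ is red.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be a graph on $V$ with non-increasing degree sequence $g$. Consider the following property of a position $t$.
\begin{itemize}
\item[$(*)$] Every vertex $y$ with a neighbor in $(t,n]$ is adjacent to all of $[1,t]\setminus\{y\}$.
\end{itemize}
If $t$ occurs in a cut of $H$, then $(*)$ holds. Conversely, suppose $(*)$ holds. Then $y$ has a neighbor in $(t,n]$ exactly when $g_y>|[1,t]\setminus\{y\}|$. These vertices form an interval $[1,s]$, and $(s,t)$ is a cut. Together with symmetry, this proves (a).

Now let $1\leq t<n$. By (\ref{eq:max}) and Theorem~\ref{thm:kundu}, there is a $g\in\{f,d\}$ such that $g+e_t-e_{t+1}$ is not graphic. Let $H$ realize $g$. If $(*)$ fails, then moving one edge shows that $g+e_a-e_b$ is graphic for some $a\leq t<b$. At most two applications of Lemma~\ref{lem:transfer} then show that $g+e_t-e_{t+1}$ is graphic. Hence $(*)$ holds, and $t$ is red or blue.

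For (b), every red neighbor of $t$ lies in $[1,\lambda(t-1)]$ by (a). Conversely, a vertex $y\leq\lambda(t-1)$ has a red neighbor in $[t,n]$. If that neighbor is not $t$, then $y\leq\lambda(t)$, and again $yt$ is red.

For (c), it suffices by symmetry to prove the first statement. Let $s=\lambda(c)$. If $s=0$, then $(0,c+1)$ is a red cut, so $s\geq 1$. Suppose $s-1$ is red. The vertex $s$ has a red neighbor $y>c$, so $c+1\leq y\leq\lambda(s-1)$. Thus $c+1$ is red to $[1,s-1]$ and has a red neighbor in $[s,n]$. By the cut $(s,c)$, this neighbor is $s$. Now $(s,c+1)$ is a red cut, a contradiction. Hence $s-1$ is not red, and so it is blue.
\end{proof}

\subsection{Ballot Orders}

A \emph{ballot order} of a non-empty interval $I\subseteq V$ is an ordering $u_0,u_1,\ldots,u_{|I|-1}$ of $I$ such that, for every $j$, the set $\{u_0,\ldots,u_j\}$ is an interval and $|f_{u_j}-f_{u_0}|\leq j$.

\begin{lemma}\label{lem:ballot}
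Let $I$ be an interval of $N\geq 1$ vertices. Suppose that
\begin{equation}\label{eq:gap}
\min_{x\in X}f_x-\max_{y\in Y}f_y\leq N-\min\{|X|,|Y|\}
\end{equation}
whenever $X$ is a non-empty initial segment of $I$, $Y$ is a non-empty final segment, and $X\cap Y=\emptyset$. Then $I$ has a ballot order. In particular, if $(s,c)$ is a red cut, then each of the intervals $(s,c]$ and $(s,c-1]$ is empty or has a ballot order.
\end{lemma}
\begin{proof}
Renumber $I$ as $1,\ldots,N$. Let $a$ maximize $i+f_i$ and let $b$ minimize it. If $f_a-f_b\leq N-a$, use the order $b,b+1,\ldots,N,b-1,\ldots,1$. We have $f_b-f_i\leq i-b$ for $i\geq b$, and $f_i-f_b\leq f_a+a-i-f_b\leq N-i$ for $i<b$, as required. Otherwise $a<b$, and (\ref{eq:gap}) with $X=[1,a]$ and $Y=[b,N]$ gives $f_a-f_b\leq b-1$. Now use the order $a,a-1,\ldots,1,a+1,\ldots,N$. We have $f_i-f_a\leq a-i$ for $i\leq a$, and $f_a-f_i\leq f_a-f_b-b+i\leq i-1$ for $i>a$.

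For the last statement, let $\ell$ be the number of red pairs between $X$ and $Y$. Each vertex of $(s,c]$ is red to $[1,s]$ and has its other red neighbors in $(s,c]$, a set of at most $N+1$ vertices. The average of $f$ is therefore at most $s+N-|Y|+\ell/|X|$ on $X$ and at least $s+\ell/|Y|$ on $Y$. Since $0\leq\ell\leq|X||Y|$, the difference is at most $N-|Y|+\max\{0,|Y|-|X|\}$. This is (\ref{eq:gap}).
\end{proof}

\section{Vizing Fans with Edge-Exchanges}\label{sec:fans}

We keep track of deleted edges by a set $D$ of pairs. At one point in the proof we will need some deleted pairs to remain green, so we also fix a set $Z$ of pairs. Everywhere else $Z$ will be empty.

A coloring is \emph{admissible} for $D$ if all pairs in $D\cap Z$ are green. We call $D$ \emph{blocked} if there is no admissible coloring in which the green pairs outside $D$ can be labeled. A vertex is \emph{cleared} if $D$ contains every pair at that vertex. Given a coloring, $\delta(y)$ is the number of green pairs of $D$ at $y$, and $y$ is \emph{full} if $\delta(y)=0$.

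\begin{lemma}\label{lem:start}
For every vertex $v$, the set of all pairs at $v$ is blocked.
\end{lemma}
\begin{proof}
Let $F$ be the green graph of a coloring, and suppose $F-v$ has a labeling. This graph has $n-1$ vertices and $k(n-2)/2$ edges. Since $n$ is even, each label is used at most $(n-2)/2$ times, and hence exactly that often. So each label is missing at exactly one vertex. Each green neighbor of $v$ misses exactly one label, and the other vertices miss none. The labeling therefore extends to $F$, although $f$ is not solvable.
\end{proof}

By K\H{o}nig's theorem, the green pairs outside a blocked set cannot form a bipartite graph in an admissible coloring. We will contradict this by enlarging the set in Lemma~\ref{lem:start} one pair at a time. The next lemma describes what happens when such a step fails.

\begin{lemma}\label{lem:fan}
Let $D$ be blocked, let $r$ be cleared, and let $uh\notin D$. Consider an admissible coloring in which $uh$ is green and the graph $H$ of green pairs outside $D\cup\{uh\}$ has a labeling. For $X\in\{R,B\}$, put
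\[T_X=\{t\in N_{GX}(u,r)\setminus\{h\}:t\text{ is full}\},\qquad Y_X=\{y\in N_{XG}(u,r):ry\notin Z\},\]
\[\varepsilon_X=\begin{cases}|T_X|-|Y_X|,&\text{if $rh$ has color $X$,}\\ \max\{0,|T_X|-|Y_X|\},&\text{otherwise.}\end{cases}\]
Let $Y=\emptyset$, or let $Y=N_{RG}(u,a)$ for a vertex $a\neq r$ such that $ah$ is a red pair of $D$ and $ay\in D\setminus Z$ for all $y\in Y$. Then
\begin{equation}\label{eq:fan}
1+\delta(h)+|Y|\leq\varepsilon_R+\varepsilon_B.
\end{equation}
\end{lemma}
\begin{proof}
For a labeling of $H$, define a digraph on $V\setminus\{u\}$ with two kinds of arcs. There is a \emph{label arc} $y\to t$ if $ut$ is an edge of $H$ whose label is missing at $y$. For $X\in\{R,B\}$ and $y\in Y_X$, there is an \emph{exchange arc} $t\to y$ if $t\in T_X$, or if $t=h$ and $rh$ has color $X$. There is also an exchange arc $h\to y$ for each $y\in Y$.

Each exchange arc describes a recoloring that preserves all degrees. For an arc $t\to y$ of the first sort, $ut$ and $ry$ receive color $X$, while $uy$ and $rt$ become green. For an arc of the second sort, $uh$ and $ay$ become red, while $uy$ and $ah$ become green. Let $\Phi$ be the set of vertices reachable from $h$, including $h$.

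\begin{claim}\label{cl:shift}
For every labeling of $H$, no vertex of $\Phi$ misses a label that is missing at $u$.
\end{claim}
\begin{proof}
Otherwise take a shortest path $h=y_0,y_1,\ldots,y_m$ to a vertex that shares a missing label $\alpha$ with $u$. Since $r$ misses every label, it can occur on this path only as $y_m$. No two exchange arcs are consecutive, because the tail of such an arc is green to $u$ and its head is not. Also, only the first arc can be of the second sort. Hence the recolorings described by the exchange arcs of the path involve disjoint sets of pairs, and we perform all of them.

For each label arc $y_j\to y_{j+1}$ of the path, give $uy_j$ the former label of $uy_{j+1}$. Give $uy_m$ the label $\alpha$. Each $y_j$ receives at most one new label, which it was missing, and the labels at $u$ remain distinct. Every pair $uy_j$ that is now green is labeled, and the other new green pairs belong to $D$. No pair of $D\cap Z$ has lost its green color. This contradicts the assumption that $D$ is blocked.
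\end{proof}

\begin{claim}\label{cl:kempe}
No label is missing at two vertices of $\Phi$.
\end{claim}
\begin{proof}
Suppose $\beta$ is missing at two vertices of $\Phi$. Since $uh$ is not in $H$, some label $\alpha$ is missing at $u$. By Claim~\ref{cl:shift}, $\alpha$ is present at every vertex of $\Phi$. In the subgraph labeled $\alpha$ and $\beta$, the two vertices have degree one and $u$ has degree at most one. So one of the two, say $x$, is an end of a path component that avoids $u$.

Take a directed path from $h$ to $x$, and let $y$ be its first vertex that is an end of this component. Interchange $\alpha$ and $\beta$ on the component. This changes neither the labels at $u$ nor the labels missing at the vertices before $y$ on the directed path. Thus $y$ is still reachable from $h$, and it now misses $\alpha$. This contradicts Claim~\ref{cl:shift}.
\end{proof}

The vertex $h$ misses $\delta(h)+1$ labels, and every other $y\in\Phi$ misses $\delta(y)$ labels. By the two claims, these labels are distinct and each appears on an edge from $u$ to $\Phi$. Therefore $1+\sum_{y\in\Phi}\delta(y)\leq|\Phi\cap N_H(u)|$. A full vertex is not green to $r$, so the full vertices of $N_H(u)$ lie in $T_R\cup T_B$. It follows that
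\[1+\delta(h)+\sum_{\substack{y\in\Phi\\ uy\text{ not green}}}\delta(y)\leq|\Phi\cap T_R|+|\Phi\cap T_B|.\]
Call $X$ \emph{active} if $\Phi$ meets $T_X$ or $rh$ has color $X$. Then $\Phi$ contains $Y$, and it contains $Y_X$ for each active $X$. The pair $ay$ contributes to $\delta(y)$ for $y\in Y$, and the pair $ry$ contributes for $y\in Y_X$. Since $a\neq r$, the sum on the left is at least $|Y|+\sum_{X\text{ active}}|Y_X|$. The right side is at most $\sum_{X\text{ active}}|T_X|$, and (\ref{eq:fan}) follows.
\end{proof}

\begin{lemma}\label{lem:rules}
Let $D$ be blocked, let $v$ be a cleared vertex that lies in no pair of $Z$, and let $uh\notin D$. Suppose that in each admissible coloring in which $uh$ is green, one of the following holds, possibly after interchanging $u$ and $h$.
\begin{enumerate}[label=(A\arabic*),ref=(A\arabic*)]
\item\label{A1} $|f_u-f_v|\leq\delta(h)$, or $vh$ is not green and $|f_u-f_v|\leq\delta(h)+1$.
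\item\label{A2} $f_u\leq f_v$, and at most $\delta(h)$ vertices of $N_{GR}(u,v)$ are full.
\item\label{A3} There is a cleared vertex $r$ such that either $rh$ is blue and $f_r\geq f_u$, or $rh$ is red and $f_r\leq f_u$. In addition, at most one red or blue neighbor $y$ of $u$ has $ry\in Z$.
\item\label{A4} There is a vertex $a\neq v$ such that $ah$ is a red pair of $D$, $ay\in D\setminus Z$ for all $y\in N_{RG}(u,a)$, and $|f_u-f_v|\leq\delta(h)+|N_{RG}(u,a)|$.
\end{enumerate}
Then $D\cup\{uh\}$ is blocked.
\end{lemma}
\begin{proof}
Suppose some coloring shows that $D\cup\{uh\}$ is not blocked. It is admissible for $D$, and $uh$ is green because $D$ is blocked. We apply Lemma~\ref{lem:fan}, taking $r=v$ except in \ref{A3}. Let $\theta=\theta(u,r)$, and let $\ell$ be the number of red or blue neighbors $y$ of $u$ with $ry\in Z$.

We have $|T_R|-|N_{RG}(u,r)|\leq\theta$, with strict inequality if $rh$ is red. Likewise $|T_B|-|N_{BG}(u,r)|\leq-\theta$, with strict inequality if $rh$ is blue. Hence
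\[\varepsilon_R+\varepsilon_B\leq\ell+\begin{cases}|\theta|,&\text{if $rh$ is green,}\\ \max\{0,\theta\}-1,&\text{if $rh$ is red,}\\ \max\{0,-\theta\}-1,&\text{if $rh$ is blue.}\end{cases}\]
We now use Lemma~\ref{lem:theta}. In \ref{A1} and \ref{A4} we have $\ell=0$ and $|\theta|\leq|f_u-f_v|$. In \ref{A3} the displayed bound is $\ell-1\leq 0$. In \ref{A2} we have $\ell=0$ and $\theta\geq0$, so $\varepsilon_B\leq 0$ and $\varepsilon_R\leq|T_R|\leq\delta(h)$. Each case contradicts (\ref{eq:fan}).
\end{proof}

From now on, to \emph{add} pairs to $D$ means to insert them one at a time using Lemma~\ref{lem:rules}, skipping those already present, so that $D$ stays blocked. A vertex that is not full in any admissible coloring keeps this property as $D$ grows.

\begin{lemma}\label{lem:window}
Let $(s,c)$ be a red cut with $s<c$, let $P=(s,c]$, and let $v$ be the first vertex of a ballot order of $P$. Suppose that no pair of $Z$ contains $v$ or lies inside $P$. Let $D$ be a blocked set for which $v$ is cleared. If in every admissible coloring $P$ contains no blue pair and no full vertex, then we can add all pairs that meet $[v,c]$ and all pairs inside $P$.
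\end{lemma}
\begin{proof}
If one vertex of $P$ is red to $y$ and another is not, then $y\in P$. In particular, for $u\in(v,c]$ the set $N_{GR}(u,v)$ lies in $P$ and has no full vertex. So \ref{A2} adds all pairs at $u$.

Next, for $u=v-1,v-2,\ldots,s+1$ in turn, we add the pairs $uh$ with $s<h<u$. Observe that
\begin{equation}\label{eq:left}
f_x-f_v\leq c-x\quad\text{for all }x\in P.
\end{equation}
This is clear for $x\geq v$, and for $x<v$ the vertices before $x$ in the ballot order lie in $(x,c]$. If $h$ is green to $(u,c]$, then $\delta(h)\geq c-u$ and \ref{A1} applies. Otherwise let $a$ be the largest red neighbor of $h$ in $(u,c]$, so that $\delta(h)\geq c-a$. If $a=v$, then \ref{A3} applies with $r=v$.

Suppose $a\neq v$. Since $P$ has no blue pair, $N_{RB}(u,a)$ is empty, and so $|N_{RG}(u,a)|\geq f_u-f_a$. Also $N_{RG}(u,a)\subseteq P$, and every pair inside $P$ at $a$ has already been added. By (\ref{eq:left}),
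\[f_u-f_v\leq(f_u-f_a)+(c-a)\leq|N_{RG}(u,a)|+\delta(h),\]
and \ref{A4} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We show that the counterexample $f$ cannot exist. By symmetry, it is enough to consider two cases: there is no blue cut of the form $(p,p)$, or there are both a blue cut $(p,p)$ and a red cut $(z,z)$. In each case we choose a vertex $v$, start with the set $D$ of all pairs at $v$, and add pairs until the green pairs outside $D$ form a bipartite graph.

\subsection{There is no blue cut of the form $(p,p)$}

Choose a blue cut $(p,q)$ with $p\leq q$ and $q-p$ minimum, so that $p<q$. No position $t$ with $p<t<q$ is blue. Indeed, suppose $(t,t')$ is a blue cut. If $p\leq t'\leq q$, then this cut contradicts the choice of $(p,q)$. If $t'>q$, then so does the blue cut $(t,q)$, and if $t'<p$, then so does the blue cut $(p,t)$. By Lemma~\ref{lem:cuts}, every position strictly between $p$ and $q$ is red.

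Let $w=\max\{i:d_i\geq i-1\}$ be the modified Durfee number of $d$.

\begin{claim}\label{cl:c}
We have $p+2\leq w<q$. Moreover, there is a red cut $(s,c)$ with $s<c$ and $p<c\leq w$ such that either $c=p+1$ or $s=c-1$.
\end{claim}
\begin{proof}
Since $(p,p)$ is not a blue cut, some pair inside $(p,q]$ is not blue. Both of its ends have at least $p+1$ non-blue neighbors, so $d_{p+2}\geq p+1$. Since $(q,q)$ is not a blue cut, some pair inside $(p,q]$ is blue, so $d_q\leq q-2$. Thus $p+2\leq w<q$.

If $\lambda(q-1)\geq q-1$, then $[1,q-1]$ is a red clique and $(q-1,q-1)$ is a blue cut. Hence there is a smallest $c$ with $p<c<q$ and $\lambda(c)<c$. If $c=p+1$, take $s=\lambda(c)$. Otherwise $\lambda(c-1)\geq c-1$. Since the vertex $c$ has no red neighbor larger than itself, $\lambda(c-1)=c-1$. By Lemma~\ref{lem:cuts}(a) and (b), $[1,c]$ is a red clique. Thus $(c-1,c)$ is a red cut, and $d_c\geq c-1$ gives $c\leq w$.
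\end{proof}

Let $P=(s,c]$. No pair inside $P$ is blue, since $c=p+1$ or $P=\{c\}$. If $P=\{c\}$, let $v=c$. Otherwise take a ballot order of $(s,c-1]$ from Lemma~\ref{lem:ballot}, let $v$ be its first vertex, and append $c$. Since $s\leq f_c\leq f_v\leq c-1$, this gives a ballot order of $P$.

By Lemma~\ref{lem:cuts}(b),
\begin{equation}\label{eq:rigid}
\text{each }t\in(c,w]\text{ has red neighborhood }[1,f_t],\text{ where }f_t=\lambda(t-1)\leq s.
\end{equation}
If $c<w$, let $W=(f_w,w-1]$. This interval contains $P$, and by (\ref{eq:rigid}) it sends no red pair to $[w,n]$. If $c=w$, let $W=\emptyset$. We put
\[Z=\{uw:u\in W\setminus\{v\}\}.\]

\begin{claim}\label{cl:admissible}
In some coloring all pairs of $Z$ are green.
\end{claim}
\begin{proof}
We may assume $c<w$. Choose a coloring in which $w$ has as many green neighbors in $W$ as possible, and suppose $aw$ is blue for some $a\in W$. Since $|W|=w-1-f_w\leq k$, the vertex $w$ has a green neighbor $u>w$. Now $w\in N_{GB}(u,a)$, and $\theta(u,a)\geq0$ by Lemma~\ref{lem:theta}, so there is a $y\in N_{BG}(u,a)$. Making $aw$ and $uy$ green and making $uw$ and $ay$ blue contradicts our choice.
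\end{proof}

\begin{claim}\label{cl:clear}
We can add all pairs that meet $[v,w]$ and all pairs inside $P$.
\end{claim}
\begin{proof}
If $c=w$, then $P=\{w\}$ by Claim~\ref{cl:c}, so $v=w$ and there is nothing to add. Assume $c<w$.

We first extend the ballot order of $P$ to $W$. For $t=c+1,\ldots,w$ in turn, append the vertices $x\in(f_t,s]$ not yet listed, in decreasing order, and then append $t$ if $t<w$. Such an $x$ is preceded by $t-1-x$ vertices. Since $x>\lambda(t-1)$, we have $f_x\leq t-2$. As $f_v\geq s\geq x$, it follows that $0\leq f_x-f_v\leq t-1-x$. The vertex $t$ is preceded by $t-1-f_t$ vertices, and $0\leq f_v-f_t\leq t-1-f_t$. So we obtain a ballot order $v=u_0,u_1,\ldots$ of $W$.

Add $u_1w,u_2w,\ldots$ in this order. When $u_jw$ is considered, the pairs $u_1w,\ldots,u_{j-1}w$ lie in $D\cap Z$ and are green. Thus $\delta(w)\geq j-1$, and $\delta(w)\geq j$ if $vw$ is green. So \ref{A1} applies with $h=w$.

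Now no vertex of $W$ is full in an admissible coloring. Lemma~\ref{lem:window} adds the pairs that meet $[v,c]$ and the pairs inside $P$. For $u\in(c,w]$, the red neighbors of $v$ lie in $[1,c]$, and so (\ref{eq:rigid}) gives $N_{GR}(u,v)\subseteq(f_u,c]\subseteq W$. Hence \ref{A2} adds all pairs at $u$.
\end{proof}

\begin{claim}\label{cl:twoblue}
In no coloring is there a green pair $uh$ inside $(w,n]$ together with distinct vertices $x,x'<c$ such that $ux$ and $hx'$ are blue.
\end{claim}
\begin{proof}
Suppose otherwise. Since $uh$ is green, $u$ and $h$ lie in $(p,q]$ and have no blue neighbor in $[1,p]$. Hence $c>p+1$, and $(c-1,c)$ is a red cut. Let $f'=f+e_c+e_{c+1}$. The pair $\{c,c+1\}$ is not red, so $f'$ is graphic. Replacing $uh$ by $ux$ and $hx'$ in the non-blue graph shows that $d+e_x+e_{x'}$ is graphic. By Lemma~\ref{lem:transfer}, so is $d+e_c+e_{c+1}$. Thus $f'$ is feasible.

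The green graph is regular, has no edge inside $[1,c]$, and has the edge $uh$ inside $(c,n]$. Hence $c<n/2$, and $\Lambda(f')-\Lambda(f)=2n-4c>0$. So $f'$ is solvable. In a coloring for $f'$ whose green graph has a labeling, the vertex $c$ has red degree $c$, and therefore has a red neighbor $j>c$. Making $cj$ blue shows that $f+e_{c+1}-e_j$ is solvable. Either this vector is $f$, or Lemma~\ref{lem:transfer} shows that $f$ is solvable. This is a contradiction.
\end{proof}

\begin{claim}\label{cl:tail}
We can add all pairs inside $(w,n]$.
\end{claim}
\begin{proof}
Let $uh$ be such a pair, and consider an admissible coloring in which it is green. Since $d_u,d_h\leq d_{w+1}\leq w-1$, each of $u$ and $h$ has at least two blue neighbors in $[1,w]$.

Suppose one of them, say $h$, has a blue neighbor $r\in[c,w-1]$. Then $r$ is cleared, $f_r\geq f_u$, and $r$ lies in at most one pair of $Z$. So \ref{A3} applies.

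Otherwise both have a blue neighbor in $[1,c-1]$. By Claim~\ref{cl:twoblue}, each has exactly one blue neighbor in $[1,w-1]$. Hence $wh$ is blue. Since $u$ has no red neighbor in $W$ and at most one blue neighbor there, \ref{A3} applies with $r=w$.
\end{proof}

A pair inside $[1,v-1]$ is red or lies inside $P$. By Claims~\ref{cl:clear} and~\ref{cl:tail}, every green pair outside $D$ therefore joins $[1,v-1]$ to $(w,n]$. The coloring of Claim~\ref{cl:admissible} is admissible, so K\H{o}nig's theorem contradicts the fact that $D$ is blocked.

\subsection{There are a blue cut $(p,p)$ and a red cut $(z,z)$}

Here we take $Z=\emptyset$, so every coloring is admissible. The set $[1,z]$ is a red clique, the set $(p,n]$ is a blue clique, and no pair inside $[1,p]$ is blue. An independent set of the regular green graph has at most $n/2$ vertices. Equality would make that graph bipartite, and hence $f$ solvable. Therefore $z<n/2<p$.

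Let $c$ and $t$ be the consecutive red positions with $c<p\leq t$. Let $t^*$ and $c^*$ be the consecutive blue positions with $t^*\leq z<c^*$. By symmetry, we may assume $t-c\leq c^*-t^*$. Put
\[s=\lambda(c),\qquad P=(s,c],\qquad m=c-s,\qquad b=t-c,\]
and note that $s\leq z\leq c$. Every position in $(c,p]$ is blue.

\begin{claim}\label{cl:b}
If $b\geq2$, then $s-1$ is a blue position and $b\leq m+2$.
\end{claim}
\begin{proof}
The first statement is Lemma~\ref{lem:cuts}(c), and it gives $t^*\geq s-1$. Since $c+1$ is blue, $c^*\leq c+1$. Hence $b\leq c^*-t^*\leq m+2$.
\end{proof}

The red neighbors of a vertex $i\in(c,p]$ lie in $[1,s]$, so $i$ has exactly $s-f_i$ green neighbors in $[1,s]$. Our choice of $v$ depends on whether
\begin{equation}\label{eq:few}
s-f_i\leq i-s-1\quad\text{for all }i\in(c,p].
\end{equation}

\begin{claim}\label{cl:few}
Condition (\ref{eq:few}) fails.
\end{claim}
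\begin{proof}
Suppose it holds. If $P=\emptyset$, then $s=z=c$, and (\ref{eq:few}) shows that $c+1$ is red to $[1,s]$. Then $(s,c+1)$ is a red cut with $c+1<p$, contrary to the choice of $c$. So $P\neq\emptyset$, and Lemma~\ref{lem:ballot} gives a ballot order $v=u_0,u_1,\ldots$ of $P$.

Let $c_1=c$ if $c$ is blue, and let $c_1=c+1$ otherwise. Then $c_1$ is blue and $q=\mu(c_1)\geq p$. The cuts $(s,c)$ and $(c_1,q)$ show that all pairs between $P$ and $(c,q]$ are green. For each $h\in(c,q]$, add $u_1h,u_2h,\ldots$ by \ref{A1}. Now no vertex of $P$ is full, and Lemma~\ref{lem:window} adds all pairs inside $P$.

Next, for $i=c+1,\ldots,p$ in turn, we add the pairs $ih$ with $i<h\leq q$. If $ih$ is green, then $h$ is green to $(s,i-1]$. We have already seen this for $i=c+1$. For larger $i$, the position $i-1$ is blue, and $h\leq\mu(i-1)$ because $ih$ is not blue. So $h$ has no blue neighbor in $[1,i-1]$, and it has no red neighbor in $(s,n]$. Thus $\delta(h)\geq i-s-1$. The full vertices of $N_{GR}(i,v)$ lie in $[1,s]$, so there are at most $s-f_i$ of them. By (\ref{eq:few}), \ref{A2} applies.

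The set $D$ now contains every green pair inside $(s,q]$. Every green pair inside $[1,c]$ or inside $(c_1,n]$ is of this kind. If $c_1=c$, then the green pairs outside $D$ form a bipartite graph, a contradiction.

So $c_1=c+1$. By Lemma~\ref{lem:cuts}(c), $q+1$ is red, and hence $t\leq q+1$. The vertex $c_1$ is green to $(s,q]$, so $\delta(c_1)\geq q-s-1$. Suppose $x\leq s$ and $xc_1$ is green. Since $c_1\leq t$, we have $x>\lambda(t)$, and the red neighbors of $x$ lie in $[1,t]\setminus\{x,c_1\}$. Therefore
\[0\leq f_x-f_v\leq t-2-s\leq q-s-1.\]
So \ref{A1} adds all pairs $xc_1$ with $x\leq s$. Every green pair outside $D$ now joins $[1,c_1]$ to $(c_1,n]$, again a contradiction.
\end{proof}

By Claim~\ref{cl:few}, we may fix $i=c+j\in(c,p]$ with $s-f_i\geq m+j$. Then $b\geq2$, since otherwise $i=c+1=t$ and Lemma~\ref{lem:cuts}(b) gives $f_i=s$. So Claim~\ref{cl:b} applies.

Let $s'$ be the largest position such that $(s',t)$ is a red cut. Since $f_i<s$, we have $s'<s$. Put $A=(s',s]$. A vertex $x\in A$ is red to $[1,c]$ and has no red neighbor in $(t,n]$, so it has $\nu_x=t-1-f_x$ non-red neighbors in $(c,t]$. The maximality of $s'$ gives $\nu_{s'+1}\geq1$, and $s=\lambda(c)$ gives $\nu_s\leq b-1$. Since $f$ is non-increasing,
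\begin{equation}\label{eq:rows}
1\leq\nu_x\leq b-1\quad\text{for all }x\in A.
\end{equation}
A vertex $y\in[i,t]$ is red to $[1,s']$ and has no red neighbor in $(s,n]$. Hence
\begin{equation}\label{eq:cols}
\text{each }y\in[i,t]\text{ has }s-f_y\geq m+j\text{ non-red neighbors in }A.
\end{equation}

\begin{claim}\label{cl:A}
The interval $A$ has a ballot order that ends with $s$.
\end{claim}
\begin{proof}
This is trivial if $A=\{s\}$. Otherwise let $N=|A|-1$, and suppose (\ref{eq:gap}) fails for segments $X$ and $Y$ of $A\setminus\{s\}$. Let $\gamma$ be its left side. Then $|X|\leq N-|Y|<\gamma$ and $|A\setminus X|=N+1-|X|\leq\gamma$. Put $\ell=b-1-\gamma$. By (\ref{eq:rows}), $1\leq\nu_x\leq\ell$ for every $x\in X$. In particular $\ell\geq 1$ and $\gamma<b$.

By (\ref{eq:cols}) and Claim~\ref{cl:b}, each of the $b-j+1$ vertices of $[i,t]$ has at least $m+j-\gamma\geq\ell+j-1$ non-red neighbors in $X$. Hence $\ell+j-1\leq|X|<b$. Counting the non-red pairs between $X$ and $[i,t]$ gives
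\[|X|\ell\geq(b-j+1)(\ell+j-1)=b\ell+(j-1)(b-\ell-j+1)\geq b\ell,\]
a contradiction. So $A\setminus\{s\}$ has a ballot order by Lemma~\ref{lem:ballot}. We may append $s$, because the values of $f$ on $A$ differ by at most $b-2\leq m\leq|A|-1$.
\end{proof}

Let $v=u_0,u_1,\ldots$ be this order, and let $D$ be the set of all pairs at $v$.

\begin{claim}\label{cl:Adelta}
We can add pairs so that, in every coloring, $\delta(x)\geq k-m-1$ for all $x\in A$.
\end{claim}
\begin{proof}
Let $q=\mu(s-1)$. The cuts $(s',t)$ and $(s-1,q)$ show that all pairs between $A\setminus\{s\}$ and $(t,q]$ are green. Since $s$ comes last in the order, \ref{A1} adds $u_1h,u_2h,\ldots$ for each $h\in(t,q]$. The green neighbors of $s$ lie in $(c,q]$, and by (\ref{eq:rows}) at most $b-1$ of them lie in $(c,t]$. So at least $k-b+1\geq k-m-1$ of them lie in $(t,q]$, and these are green to all of $A$.
\end{proof}

\begin{claim}\label{cl:last}
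We can add all pairs that meet $(s,t]$.
\end{claim}
\begin{proof}
Let $K=(s,p]$, and note that $|K|\geq p-z\geq2$. The vertex $i$ is green to $K$, and by (\ref{eq:cols}) it has at most $k-m-1$ green neighbors outside $A$. Hence
\begin{equation}\label{eq:K}
1\leq|K|-1\leq k-m-1,
\end{equation}
and the second inequality is strict if $i$ has a green neighbor in $(p,n]$. By Claim~\ref{cl:Adelta}, no vertex of $A$ is full. For $u\in(s,t]$ we have $f_u\leq f_v$ and $N_{GR}(u,v)\subseteq(s',t]$. So \ref{A2} adds $uh$ whenever $u$ has at most $\delta(h)$ full green neighbors in $(s,t]$. We use this four times.

First let $u\in(p,t]$. Its green neighbors lie in $A\cup K$. By (\ref{eq:K}) and the remark after it, at most $k-m-1$ of them lie in $K$, whether or not $ui$ is green. So we can add all pairs from $u$ to $A$. At least $m+1$ of these are green, and so afterwards no vertex of $(p,t]$ is full.

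Second, each $u\in[i,p]$ now has at most $|K|-1\leq k-m-1$ full green neighbors in $(s,t]$. So we can add all pairs from $u$ to $A$. None of these pairs is blue, and (\ref{eq:cols}) gives $\delta(u)\geq m+j$.

Third, the full vertices of $(s,t]$ now lie in $(s,i-1]$, which has $m+j-1\leq\delta(i)$ vertices. So we can add $ui$ for each $u\in(s,i-1]$. These pairs are green.

Finally, no vertex of $(s,t]$ is full, so we can add all pairs that meet $(s,t]$.
\end{proof}

The set $[1,s]$ is a red clique and $(t,n]$ is a blue clique. By Claim~\ref{cl:last}, every green pair outside $D$ joins these two sets. K\H{o}nig's theorem again contradicts the fact that $D$ is blocked.

Both cases are impossible, so every feasible vector is solvable. If $\pi$ and $\mathcal{D}_k(\pi)$ are graphic, then $\mathcal{D}_k(\pi)$ is feasible and hence solvable. The red and green pairs of the resulting coloring form a realization of $\pi$, and the $k$ label classes are edge-disjoint $1$-factors of it. Conversely, deleting $k$ edge-disjoint $1$-factors from a realization of $\pi$ leaves a realization of $\mathcal{D}_k(\pi)$. This proves Theorem~\ref{thm:main}.\qed

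\end{document}
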